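# Sensitivity Analysis and Spectral Convergence of the Stochastic Galerkin Method for the Multiscale Boltzmann Equation Far from Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing sensitivity and convergence theory for the inhomogeneous Boltzmann equation with random inputs requires the datum to be a small perturbation of a global Maxwellian. We remove this requirement for cutoff hard potentials on the torus. At fixed Knudsen number, every compact family of strong solutions relaxing to the same Maxwellian depends analytically on the collision kernel and the datum, and all its sensitivities decay exponentially. In the incompressible Navier–Stokes scaling we admit data at an arbitrary, order-one distance from equilibrium, asking only that their density, velocity and temperature fluctuate by $O(\epsilon)$. The same conclusions then hold uniformly as $\epsilon\to0$, exactly as long as the limiting Navier–Stokes flow is regular. The initial velocity of this flow contains a leading-order contribution from the nonlinear kinetic initial layer. In both cases the standard stochastic Galerkin method converges exponentially, uniformly in time and in $\epsilon$. For infinitely many random variables it converges at a dimension-independent algebraic rate.

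## 1. Introduction

We study the Boltzmann equation with random inputs,

$$\partial_t f+\frac1{\epsilon^{\alpha}}\,v\cdot\nabla_xf=\frac1{\epsilon^{1+\alpha}}\,Q_b(f,f),\qquad f|_{t=0}=f_{in},\qquad x\in\mathbb T^3,\ v\in\mathbb R^3.\tag{1.1}$$

The angular collision kernel $b$ and the datum $f_{in}$ depend on a random variable $z$ with law $\pi$, and $\epsilon$ is the Knudsen number. The choice $\alpha=1$ is the incompressible Navier–Stokes scaling, and $\alpha=0$ is the acoustic one. They differ by the substitution $t\mapsto\epsilon t$, so we take $\alpha=1$ throughout.

Uncertainty quantification asks two things of (1.1). The first is how strongly the solution depends on $z$, for long times and small $\epsilon$. The second is whether the stochastic Galerkin method based on generalized polynomial chaos (gPC-SG) [HJ] converges at a rate independent of $t$ and $\epsilon$. See [Jin] for a survey.

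For linear transport both questions were answered in [JLM]. Liu and Jin [LJ] treated the nonlinear equation using the hypocoercivity theory of [MN, Br]. Their data lie within a small multiple of $\epsilon$ of a global Maxwellian, and their Galerkin result needs a kernel that is affine in $z$ with random part $O(\epsilon)$. Daus, Jin and Liu [DJL] allowed an affine random part of order one, under a dominance condition. The whole space is treated in [JSW], and a spectral discretization of the spatially homogeneous problem in [LQ]. To our knowledge, all previous results of this kind for the inhomogeneous equation (1.1) concern small perturbations of a Maxwellian.

We show that smallness can be replaced by regularity of the exact solution, with no quantitative hypothesis. Our data have the form

$$f_{in}=M+G_{in}(x,v)+\epsilon\,h_{in}(x,v),\tag{1.2}$$

where $M$ is the standard Maxwellian and $G_{in}$ carries no mass, momentum or energy at any $x$. Neither $G_{in}$ nor $h_{in}$ is small. The results are as follows.

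1. The solution is holomorphic in $(b,G_{in},h_{in})$, with a radius of analyticity independent of $t$ and $\epsilon$, and all its derivatives decay exponentially (Theorem 2.1). For fixed $\epsilon$ this holds for every strong solution that relaxes to $M$. For $\epsilon\to0$ it holds on the lifespan of the limiting Navier–Stokes flow.
2. The last condition is necessary. The initial velocity of the limiting flow depends nonlinearly on $G_{in}$, and also on the random kernel (Theorem 2.2).
3. Under the same hypotheses the unmodified gPC-SG method of sufficiently high order is stable and spectrally accurate, uniformly in $t$ and $\epsilon$ (Theorem 5.1).

The case $\epsilon\to0$ requires a new deterministic limit theorem. Strong Navier–Stokes limits for small fluctuations are proved in [Guo, Br, BMM, JX]. Large fluctuations are treated, on the lifespan of the fluid solution, in [GT, Ge, CGT], with well-prepared data in the periodic case. In all these works $f_{in}\to M$ as $\epsilon\to0$, which fails for (1.2). Nonlinear initial layers were studied in the Euler scaling by Lachowicz [La], and weakly inhomogeneous data in [AEP]. A correction of fluid initial data by the layer goes back to Grad's initial slip [Gr]. Here it enters at leading order.

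The proof rests on one observation: collision with a distribution of zero mass is a bounded operator in Gaussian $L^2$ spaces. An initial layer of any size is therefore a bounded, time-integrable perturbation of the linearized equation. All our linear estimates are energy estimates in norms that do not depend on $z$, so they survive Galerkin projection.

Several tools are borrowed. The splitting of the linearized operator comes from [GMM, BMM], and the compensating function from [Ka]. Acoustic waves are filtered as in [Sc], and the resonant system is analysed as in [LM, Ma, Da, JL]. The passage from linear stability to nonlinear convergence follows [BRR].

Section 2 gives the setting and the sensitivity results. Section 3 contains the linear estimates, and Section 4 proves the results of Section 2. Section 5 treats the gPC-SG method, and Section 6 concludes. The homogeneous layer is estimated in the Appendix.

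## 2. Framework and Long-Time Sensitivity

### 2.1. The basic setup

Fix $\gamma\in(0,1]$ and an integer $s\ge2$. Let $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. With $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, put

$$Q^+(f,g)=\iint|v-v_*|^\gamma\, b\Big(\sigma\cdot\frac{v-v_*}{|v-v_*|}\Big)f(v_*')g(v')\,d\sigma\,dv_*,\qquad \nu_f=\beta\int|v-v_*|^\gamma f(v_*)\,dv_*,$$

where $\beta=2\pi\int_{-1}^1b$. The symmetrized and linearized collision operators are

$$Q(f,g)=\tfrac12\big(Q^+(f,g)+Q^+(g,f)-\nu_fg-\nu_gf\big),\qquad Lf=2Q(M,f).$$

The macroscopic part of $f$ is

$$\Pi f=\Big(\rho_f+u_f\cdot v+\theta_f\frac{|v|^2-3}2\Big)M,\qquad(\rho_f,u_f,\theta_f)=\int\Big(1,v,\frac{|v|^2}3-1\Big)f\,dv.$$

We identify it with $(\rho_f,u_f,\theta_f)$ and write $f^\perp=f-\Pi f$. For any complex $b$ we have $\Pi Q=0$ and $L\Pi=0$.

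Let $H_a=L^2(e^{2a|v|^2}dv)$, with norm $|\cdot|_a$, and let $\|\cdot\|_a$ be the norm of $H^s(\mathbb T^3;H_a)$. An additional subscript $\pm$ inserts the weight $\langle v\rangle^{\pm\gamma/2}$. On $H_{1/4}$ we use the scalar product $\int f\bar g\,M^{-1}dv$, for which $\Pi$ is orthogonal.

A *strong solution* is a real solution with positive density $\rho_f$ such that, for some $a>0$, $f$ is continuous in time with values in $H^s(H_a)$ and $\|f\|_{a,+}\in L^2_{loc}$.

### 2.2. Assumptions

Fix $a_0>0$. An *input* is an element $d=(b,G_{in},h_{in})$ of the complex Banach space

$$\mathcal D=\Big\{d\in L^\infty(-1,1)\times H^{s+1}(H_{a_0})\times H^s(H_{a_0}):\ \Pi G_{in}=0,\ \int\Pi h_{in}\,dx=0\Big\}.$$

It determines $f_{in}$ by (1.2). The input is *admissible* if it is real, $\operatorname{ess\,inf}b>0$, and $M+G_{in}$ is nonnegative and bounded. Throughout, $\mathcal K$ is a compact set of admissible inputs.

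The condition $\Pi G_{in}=0$ says that the hydrodynamic fields are within $O(\epsilon)$ of those of $M$, which is the meaning of the incompressible scaling. For $\epsilon=1$, any datum in $H^s(H_{a_0})$ with the total mass, momentum and energy of $M$ has the form (1.2).

The *initial layer* is the solution of the homogeneous equation

$$\partial_\tau G=LG+Q(G,G),\qquad G(0)=G_{in},\tag{2.1}$$

in which $x$ is a parameter. It decays exponentially by Lemma A.1. Let $\mathbb P$ be the Leray projector and $\mu=-\int v_1v_2\,L^{-1}(v_1v_2M)\,dv>0$. Let $T_*(d)\in(0,\infty]$ be the lifespan of the $H^s$ solution of

$$\partial_tw+\mathbb P\operatorname{div}(w\otimes w)=\mu\Delta w,\qquad w(0)=\mathbb P\Big(u_{h_{in}}-\operatorname{div}\int_0^\infty\!\!\int v\otimes v\;G\,dv\,d\tau\Big).\tag{2.2}$$

Fix $T\in(0,\infty]$. When $T=\infty$, we read $[0,T]$ as $[0,\infty)$. We make one of two assumptions.

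**(K) Kinetic case.** Here $\epsilon=1$. For some $a>0$, every $d\in\mathcal K$ has a strong solution on $[0,T]$ with weight $a$. If $T=\infty$, then $\|f(t)-M\|_a\to0$ as $t\to\infty$.

**(F) Fluid case.** For every $d\in\mathcal K$, either $T<T_*(d)$ or $T=T_*(d)=\infty$.

Assumption (F) involves no solution of the inhomogeneous Boltzmann equation.

### 2.3. Sensitivity and the fluid limit

**Theorem 2.1.** *Assume (K) or (F). There are constants $a,r,\kappa,C>0$, and in case (F) also $\epsilon_0>0$, such that the following holds for $\epsilon=1$ in case (K) and for all $\epsilon\in(0,\epsilon_0]$ in case (F).*

*Every $d\in\mathcal K$ has a unique strong solution on $[0,T]$. The map $d\mapsto f(t)\in H^s(H_a)$ extends holomorphically to the complex $r$-neighbourhood of $\mathcal K$. On this neighbourhood, for $t\in[0,T]$,*

$$\|f(t)-M\|_a\le C\big(e^{-\kappa t/\epsilon^2}+\epsilon e^{-\kappa t}\big),\qquad\|\Pi(f(t)-M)\|_{1/4}\le C\epsilon\,e^{-\kappa t}.\tag{2.3}$$

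In particular, suppose that $d(z)\in\mathcal K$ is analytic in $z\in[-1,1]^m$. By Cauchy's inequalities, $\partial_z^k(f-M)$ satisfies (2.3) for every multi-index $k$, with $C$ replaced by $C^{|k|+1}k!$.

Let $\mathcal A=\Pi\,v\cdot\nabla_x\,\Pi$ be the acoustic operator, and put

$$W_{in}=\Pi h_{in}-\operatorname{div}_x\Pi\Big(v\int_0^\infty G\,d\tau\Big).$$

**Theorem 2.2.** *Let $d$ be admissible.*

*(i) If (F) holds for $\mathcal K=\{d\}$, then as $\epsilon\to0$,*

$$\epsilon^{-1}\big(f-M-G(t/\epsilon^2)\big)-e^{-t\mathcal A/\epsilon}W(t)\longrightarrow0\quad\text{in }L^2(0,T;H^s(H_a)).$$

*Here $W$ solves the averaged system (4.5) with $W(0)=W_{in}$. Its divergence-free velocity is the solution $w$ of (2.2).*

*(ii) Conversely, let $T<\infty$. Suppose that along a sequence $\epsilon\to0$ there are strong solutions on $[0,T]$ with $\epsilon^{-1}\Pi(f-M)$ bounded in $L^2(0,T;H^s)$. Then $T<T_*(d)$.*

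Thus (F) is necessary and sufficient for the uniform bounds (2.3).

**Remark 2.3.** Assumption (F) holds for every $\mathcal K$ if $T$ is small. It holds with $T=\infty$ for all data that depend on only two space variables, whatever their size. It also holds with $T=\infty$ whenever $w(0)$ is small in $H^{1/2}$ relative to $\mu$, whatever the size of the remaining components.

Assumption (K) holds with $T=\infty$ for the homogeneous data $M+G_{in}(v)$, by Lemma A.1. For a nonnegative global solution, the relaxation required in (K) follows from a uniform bound in $L^\infty\cap H^{s+1}(H_{a'})$ with $a'>a$, by the convergence theorem of [Li] and interpolation.

**Remark 2.4.** Knudsen numbers in $[\epsilon_0,1]$ reduce to $\epsilon=1$. One uses the time $t/\epsilon$ and the inputs $(b/\epsilon,0,G_{in}+\epsilon h_{in})$, which again form a compact set. If this set satisfies (K) and $\mathcal K$ satisfies (F), both with $T=\infty$, then Theorems 2.1 and 5.1 are uniform over all $\epsilon\in(0,1]$.

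**Remark 2.5.** The layer term in (2.2) does not vanish in general. Take $h_{in}=0$ and $G_{in}=\delta\cos(x_2)\,v_1v_2M\,1_{|v|\le R}$, with $R$ large and $\delta$ small. Initially the gas is at rest, with constant density and temperature. Since $\int_0^\infty G\,d\tau=-L^{-1}G_{in}+O(\delta^2)$, we get

$$w(0)=\delta\mu_R(\sin x_2,0,0)+O(\delta^2),\qquad\text{where }\mu_R\to\mu\text{ as }R\to\infty.$$

Doubling $b$ halves $w(0)$. An uncertain kernel therefore makes the initial velocity of the fluid uncertain, even when $f_{in}$ is deterministic.

## 3. Hypocoercivity Estimates around Large Solutions

Fix $0<b_-<b_+$ such that $b_-\le b\le b_+$ for all real inputs near $\mathcal K$. In the dissipative estimates below, $b$ is real and obeys these bounds. No constant depends on $\epsilon\in(0,1]$.

### 3.1. The collision operator

**Lemma 3.1.** *For $0<a\le1/4$ and complex $b$,*

$$|Q^+(f,g)|_a\le C\|b\|_\infty|f|_a|g|_a,\qquad\sup_v\big|\nu_f-\beta\rho_f\langle v\rangle^\gamma\big|\le C\|b\|_\infty|f|_a.$$

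*Proof.* The second bound follows from $\big||v-v_*|^\gamma-\langle v\rangle^\gamma\big|\le1+|v_*|^\gamma$.

For the first, let $m=e^{a|v|^2}$, so that $m(v)=m(v')m(v_*')/m(v_*)$. Apply the Cauchy–Schwarz inequality for the finite measure $m(v_*)^{-1}d\sigma\,dv_*$, and then exchange pre- and post-collisional velocities. This gives

$$|Q^+(f,g)|_a^2\le C\|b\|_\infty^2\iint|mf|^2(v_*)\,|mg|^2(v)\;|v-v_*|^{2\gamma}\int_{\mathbb S^2}e^{-a|v_*'|^2}d\sigma\;dv\,dv_*.$$

The point $v_*'$ runs over a sphere of radius $R=|v-v_*|/2$, with some centre $v_0$. The inner integral equals

$$\frac{\pi}{aR|v_0|}\big(e^{-a(R-|v_0|)^2}-e^{-a(R+|v_0|)^2}\big).$$

This is at most $CR^{-2}$ if $|v_0|\ge R/2$. Otherwise the integral is at most $4\pi e^{-aR^2/4}$. In all cases it is bounded by $C\min(1,R^{-2})$, which absorbs $|v-v_*|^{2\gamma}$ because $\gamma\le1$. ∎

A bounded bilinear map between Hilbert spaces extends to $H^s_x$, by Young's inequality for Fourier coefficients. Hence, with constants proportional to $\|b\|_\infty$,

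$$\|Q(f,g)\|_{a,-}\le C\big(\|f\|_a\|g\|_{a,+}+\|f\|_{a,+}\|g\|_a\big),\qquad\|Lf\|_{a,-}\le C\|f^\perp\|_{a,+}.\tag{3.1}$$

No velocity weight is lost when the mass vanishes:

$$\|Q(f,g)\|_a\le\begin{cases}C\|f\|_a\|g\|_a&\text{if }\rho_f=\rho_g=0,\\ C\|f\|_{2a}\|g\|_a&\text{if }\rho_f=0.\end{cases}\tag{3.2}$$

The same bounds hold in $H^{s+1}_x$ and for functions of $v$ alone. We also use the coercivity estimate [Mo1]

$$\operatorname{Re}\langle Lf,f\rangle_{1/4}\le-\lambda|f^\perp|_{1/4,+}^2.\tag{3.3}$$

Now fix $a\le\min(1/8,a_0/2)$. By Lemma 3.1, $L+\beta\langle v\rangle^\gamma$ is bounded on $H_a$ and on $H_{2a}$. Since $\gamma>0$, there is a multiplication operator $A=C_A1_{|v|\le R_A}$ such that, after decreasing $\lambda$,

$$\operatorname{Re}\langle(L-A)f,f\rangle_{a'}\le-\lambda|f|_{a',+}^2,\qquad a'\in\{a,2a\}.\tag{3.4}$$

Note that $A$ maps $H_a$ boundedly into $H_{1/4}$.

### 3.2. A decomposition of the solution

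Put $\tau=t/\epsilon^2$. We seek $f=M+G+\epsilon h$ with $h=p+q$, where $y=(G,p,q)$ solves

$$\begin{aligned}\partial_\tau G&=LG+Q(G,G),\\ \partial_\tau p+\epsilon v\cdot\nabla_xp+Ap+v\cdot\nabla_xG&=Lp+2Q(G,p+q)+\epsilon Q(p,p+2q),\\ \partial_\tau q+\epsilon v\cdot\nabla_xq-Ap&=Lq+\epsilon Q(q,q),\end{aligned}\tag{3.5}$$

with $y(0)=(G_{in},h_{in},0)$. Adding the first equation to $\epsilon$ times the other two gives (1.1). We abbreviate (3.5) as

$$\mathcal Py=\mathcal Ly+\mathcal B(y,y).\tag{3.6}$$

Here $\mathcal P$ is the left side and does not involve $b$, $\mathcal Ly=(LG,Lp,Lq)$, and $\mathcal B$ is symmetric and bilinear.

The three components are measured in $H^{s+1}(H_{2a})$, $H^s(H_a)$ and $H^s(H_{1/4})$ respectively. We write $\|\cdot\|$ and $\|\cdot\|_\pm$ for the norm appropriate to each. Let $D_\epsilon$ be the Fourier multiplier $\langle\xi\rangle/\langle\epsilon\xi\rangle\ge1$. For a small $\kappa>0$ define

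$$\begin{aligned}\|y\|_{\mathcal X(\tau_1)}^2={}&\sup_{\tau\le\tau_1}\big(e^{8\kappa\tau}\|G\|^2+e^{4\kappa\tau}\|p\|^2+e^{2\kappa\epsilon^2\tau}\|q\|^2\big)\\&+\int_0^{\tau_1}\Big(e^{8\kappa\tau}\|G\|_+^2+e^{4\kappa\tau}\|p\|_+^2+e^{2\kappa\epsilon^2\tau}\big(\|q^\perp\|_+^2+\epsilon^2\|D_\epsilon q\|^2\big)\Big)d\tau,\\ \|S\|_{\mathcal Y(\tau_1)}^2={}&\int_0^{\tau_1}\big(e^{8\kappa\tau}\|S_0\|_-^2+e^{4\kappa\tau}\|S_1\|_-^2+e^{2\kappa\epsilon^2\tau}\|S_2\|_-^2\big)d\tau.\end{aligned}$$

Elements of $\mathcal X$ are continuous in time and satisfy $\Pi G=0$. Sources $S=(S_0,S_1,S_2)\in\mathcal Y$ satisfy $\Pi S_0=\Pi S_2=0$ and $\int\Pi S_1\,dx=0$.

**Proposition 3.2.** *Let $\kappa$ be small, $\Pi G_{in}=0$ and $\int\Pi h_{in}\,dx=0$. The problem $\mathcal Py=\mathcal Ly+S$, $y(0)=(G_{in},h_{in},0)$, has a unique solution, and for all $\tau_1\le\infty$,*

$$\|y\|_{\mathcal X(\tau_1)}\le C\big(\|G_{in}\|+\|h_{in}\|+\|S\|_{\mathcal Y(\tau_1)}\big).$$

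*Proof.* The system is triangular. On each Fourier mode, each diagonal generator is a bounded perturbation of a dissipative multiplication operator. Existence therefore follows by density from the estimate, which we now prove.

*The component $G$.* Write $G=G_1+G_2$, where

$$\partial_\tau G_1=(L-A)G_1+S_0,\qquad\partial_\tau G_2=LG_2+AG_1,\qquad G_2(0)=0.$$

By (3.4),

$$\tfrac d{d\tau}|G_1|_{2a}^2+\lambda|G_1|_{2a,+}^2\le C|S_0|_{2a,-}^2.$$

Since $\Pi G=0$, we have $\Pi G_2=-\Pi G_1$. Then (3.3) gives

$$\tfrac d{d\tau}|G_2|_{1/4}^2+c|G_2|_{1/4,+}^2\le C|G_1|_{2a}^2.$$

Multiply both inequalities by $e^{8\kappa\tau}$, integrate, and sum over the $x$-derivatives. This bounds $G$.

*The component $p$.* We have $\|v\cdot\nabla_xG\|_a\le C\|G\|$. The bound for $p$ thus follows from (3.4).

*The component $q$.* Fix $\xi\ne0$, put $k=\epsilon|\xi|$ and $n=\xi/|\xi|$, and write $q$ for the Fourier coefficient. Then $\partial_\tau q=-ik(n\cdot v)q+F$, with $F=Lq+Ap+S_2$. Let $\Pi q=(\rho,u,\theta)$ and $\Phi q=((n\cdot v)\Pi q)^\perp$. A direct computation gives

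$$|\Phi q|^2=|u|^2+\tfrac13|n\cdot u|^2+\tfrac52|\theta|^2.$$

Using the equation and its moments, we find

$$\begin{aligned}\tfrac d{d\tau}\operatorname{Im}\langle q^\perp,\Phi q\rangle&\le-k|\Phi q|^2+Ck|q^\perp||q|+C|F|_-|q|,\\ \tfrac d{d\tau}\operatorname{Im}\big((n\cdot u)\bar\rho\big)&\le-\tfrac k2|\rho|^2+Ck\big(|u|^2+|\theta|^2+|q^\perp|^2\big)+C|F|_-|q|.\end{aligned}$$

Let $I$ be the first form plus a small multiple of the second. Then $|I|\le C|q|^2$ and

$$\tfrac d{d\tau}I\le-ck|\Pi q|^2+Ck|q^\perp|^2+C|F|_-|q|.$$

For small $\delta$, the functional $E=|q|^2+\delta\frac k{1+k^2}I$ is equivalent to $|q|^2$. By (3.1), (3.3), $\Pi S_2=0$ and Young's inequality,

$$\tfrac d{d\tau}E+c\Big(|q^\perp|_+^2+\frac{k^2}{1+k^2}|\Pi q|^2\Big)\le C\big(|S_2|_-^2+|p||q|\big).$$

Here $k^2/(1+k^2)\ge\frac12\epsilon^2D_\epsilon^2$, and $\epsilon D_\epsilon\le1$.

For $\xi=0$ take $E=|q|^2$. Conservation gives $\Pi q=-\Pi p$ for this mode, so the missing term $\epsilon^2|\Pi q|^2$ is at most $C|p|^2$. Summing over $\xi$ with weight $\langle\xi\rangle^{2s}$ gives a functional $\mathcal E\simeq\|q\|^2$ with

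$$\tfrac d{d\tau}\mathcal E+c\big(\|q^\perp\|_+^2+\epsilon^2\|D_\epsilon q\|^2\big)\le C\big(\|S_2\|_-^2+\|p\|^2+\|p\|\|q\|\big).$$

Multiply by $e^{2\kappa\epsilon^2\tau}$ and integrate. The derivative of the weight is absorbed when $\kappa$ is small. The last term contributes at most $C\sup(e^{2\kappa\tau}\|p\|)\,\sup(e^{\kappa\epsilon^2\tau}\|q\|)$, and Young's inequality finishes the proof. ∎

### 3.3. Linearization at a large solution

For $\bar y=(\bar G,\bar p,\bar q)$ put $\bar h=\bar p+\bar q$ and

$$\begin{aligned}\bar m&=\epsilon\sup_\tau\max(\|\bar p\|,\|\bar q\|),\\ \omega&=e^{4\kappa\tau}\big(\|\bar G\|^2+\epsilon^2\|\bar p\|_+^2\big)+\epsilon^2\big(\|\bar q^\perp\|_+^2+\|\Pi\bar h\|^2\big),\\ \omega'&=e^{-4\kappa\tau}(\|\bar p\|+\|\bar q\|)^2.\end{aligned}$$

Then $\int(\omega+\omega')\,d\tau\le C\|\bar y\|_{\mathcal X}^2$.

**Lemma 3.3.** *We have*

$$\|\mathcal B(\bar y,y)\|_{\mathcal Y(\tau_1)}^2\le C\bar m^2\|y\|_{\mathcal X(\tau_1)}^2+C\int_0^{\tau_1}(\omega+\omega')\,\|y\|_{\mathcal X(\tau)}^2\,d\tau.\tag{3.7}$$

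*If $y=\bar y$, the term $\omega'$ can be omitted.*

*Proof.* The three components of $\mathcal B(\bar y,y)$ are

$$Q(\bar G,G),\qquad Q(\bar G,h)+Q(G,\bar h)+\epsilon\big(Q(\bar p,p)+Q(\bar p,q)+Q(\bar q,p)\big),\qquad\epsilon Q(\bar q,q).$$

By (3.2), the terms containing $\bar G$ contribute $e^{4\kappa\tau}\|\bar G\|^2$ to the integrand's coefficient. The term $Q(G,\bar h)$ contributes $\omega'$, and it equals $Q(\bar G,h)$ when $y=\bar y$.

Since $\|q\|_{a,+}\le C\|q\|$, (3.1) bounds the bracket by

$$C(\|\bar p\|+\|\bar q\|)\|p\|_++C\|\bar p\|_+(\|p\|+\|q\|).$$

The first product gives the term with $\bar m$. The second gives $\epsilon^2e^{4\kappa\tau}\|\bar p\|_+^2$. Finally,

$$\|Q(\bar q,q)\|_-\le C\|\bar q\|\|q^\perp\|_++C\big(\|\bar q^\perp\|_++\|\Pi\bar q\|\big)\|q\|,$$

and $\|\Pi\bar q\|\le\|\Pi\bar h\|+C\|\bar p\|$. ∎

Together with (3.1), this gives for every complex $b$

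$$\|\mathcal L_by\|_{\mathcal Y}\le C\|b\|_\infty\|y\|_{\mathcal X},\qquad\|\mathcal B_b(\bar y,y)\|_{\mathcal Y}\le C\|b\|_\infty\|\bar y\|_{\mathcal X}\|y\|_{\mathcal X}.\tag{3.8}$$

**Lemma 3.4.** *There is $\eta>0$ with the following property. If $\bar m\le\eta$, the problem*

$$\mathcal Py=\mathcal Ly+2\mathcal B(\bar y,y)+S\tag{3.9}$$

*is uniquely solvable. Its solution obeys the estimate of Proposition 3.2, with constant $C\exp(C\|\bar y\|_{\mathcal X}^2)$.*

*Proof.* Let $\mathcal Ty$ be the solution given by Proposition 3.2 with zero data and source $2\mathcal B(\bar y,y)$. For small $\eta$, (3.7) gives

$$\|\mathcal Ty\|_{\mathcal X(\tau_1)}^2\le\tfrac14\|y\|_{\mathcal X(\tau_1)}^2+\int_0^{\tau_1}\Omega'(\tau)\|y\|_{\mathcal X(\tau)}^2\,d\tau,\qquad\Omega(\tau)=C\int_0^\tau(\omega+\omega').$$

For the equivalent norm $\sup_\tau e^{-2\Omega(\tau)}\|y\|_{\mathcal X(\tau)}$, the operator $\mathcal T$ has norm at most $2^{-1/2}$. Hence $1-\mathcal T$ is invertible with the stated bound. ∎

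We take $\eta$ so small that $\bar m\le\eta$ also forces $M+\bar G+\epsilon\bar h$ to have density at least $1/2$ in the real case.

On bounded intervals we can allow order-one variations of the hydrodynamic fields. Let $\mathcal Z$ be the space on $[0,\tau_1]$, $\tau_1<\infty$, with squared norm $\sup\|g\|_a^2+\int\|g\|_{a,+}^2d\tau$.

**Lemma 3.5.** *Let $\bar f=M+\bar g$ be real, with $\|\bar g\|_{\mathcal Z}\le R$ and $\rho_{\bar f}\ge1/R$. The equation $\partial_\tau g+\epsilon v\cdot\nabla_xg=2Q(\bar f,g)+S$ is uniquely solvable in $\mathcal Z$, and*

$$\|g\|_{\mathcal Z}^2\le C(R,\tau_1)\Big(\|g(0)\|_a^2+\int_0^{\tau_1}\|S\|_{a,-}^2\,d\tau\Big).$$

*Proof.* By Lemma 3.1,

$$\big\|2Q(\bar f,g)+\beta\rho_{\bar f}\langle v\rangle^\gamma g\big\|_{a,-}\le C\|\bar f\|_{a,+}\|g\|_a.$$

For $|j|\le s$, the Sobolev product rule gives $\|[\partial_x^j,\rho_{\bar f}]\phi\|_{L^2}\le C\|\rho_{\bar f}\|_{H^s}\|\phi\|_{H^{s-1/4}}$. By interpolation,

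$$\operatorname{Re}\langle\rho_{\bar f}\phi,\phi\rangle_{H^s}\ge(2R)^{-1}\|\phi\|_{H^s}^2-C'\|\phi\|_{L^2}^2,\qquad\langle\rho_{\bar f}\phi,\phi\rangle_{L^2}\ge R^{-1}\|\phi\|_{L^2}^2.$$

Apply this to $\phi=\langle v\rangle^{\gamma/2}g$. The functional $\mathcal E=\|g\|_a^2+C'R\|g\|_{L^2(H_a)}^2$ then satisfies

$$\tfrac d{d\tau}\mathcal E+c\|g\|_{a,+}^2\le C\|\bar f\|_{a,+}^2\,\mathcal E+C\|S\|_{a,-}^2.$$

Gronwall's lemma gives the estimate. It is uniform along the path $M+\varsigma\bar g$, $0\le\varsigma\le1$, so existence follows by the method of continuity. ∎

The difference of two strong solutions solves this linear equation with $\bar f$ equal to their mean. Strong solutions are therefore unique.

We shall repeatedly use the following form of the contraction principle.

**Lemma 3.6.** *On a complex Banach space let $\mathcal T$ be linear with $\|\mathcal T\|\le1/4$, let $\mathcal Q$ be bilinear with $\|\mathcal Q\|\le N$, and let $16N\|e_0\|\le1$. Then*

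$$e=e_0+\mathcal Te+\mathcal Q(e,e)$$

*has a unique solution in the ball of radius $1/(8N)$, and $\|e\|\le2\|e_0\|$. The solution is holomorphic in any parameter on which $e_0,\mathcal T,\mathcal Q$ depend holomorphically within these bounds.*

Indeed, the right side maps the ball into itself with Lipschitz constant $1/2$, and the Picard iterates converge uniformly.

## 4. Proof of Theorems 2.1 and 2.2

In Sections 4.1–4.3 we fix one $d\in\mathcal K$, and $a$ is the exponent given by Lemma A.1.

### 4.1. A continuation criterion

Fix $J_*>0$. Suppose that $y$ solves (3.5) on $[0,\tau_1]$, with

$$\epsilon\|y\|_{\mathcal X(\tau_1)}\le\eta,\qquad J(\tau_1):=\int_0^{\tau_1}\epsilon^2\|\Pi h\|^2\,d\tau\le J_*.\tag{4.1}$$

Use Proposition 3.2 and (3.7) with $\bar y=y$. The term containing $\bar m$ is absorbed, and Lemma A.1 gives $\int\omega\le C+J_*$. By Gronwall's lemma,

$$\|y\|_{\mathcal X(\tau_1)}\le R=R(J_*).\tag{4.2}$$

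Take $\epsilon\le\eta/(2R)$. Let $\tau^*\le T/\epsilon^2$ be the supremum of the $\tau_1$ for which a solution satisfying (4.1) exists. We claim that

$$\tau^*=T/\epsilon^2\quad\text{or}\quad J(\tau^*)=J_*.\tag{4.3}$$

Suppose that neither holds. By (3.8), $1_{[0,\tau^*]}\mathcal B(y,y)\in\mathcal Y$. Solving the linear problem with this source extends $y$ to a function $\bar y$ on $[0,\infty)$. For small $\delta$ we have $\epsilon\|\bar y\|_{\mathcal X(\tau^*+\delta)}<\eta$.

On $[0,\tau^*+\delta]$ the function $\bar y$ solves (3.6) up to the residual $1_{[\tau^*,\tau^*+\delta]}\mathcal B(\bar y,\bar y)$. This residual tends to zero in $\mathcal Y$ as $\delta\to0$. Lemmas 3.4 and 3.6 then give a solution on $[0,\tau^*+\delta]$ satisfying (4.1), a contradiction. The argument includes the case $\tau^*=0$, and so also proves local existence.

### 4.2. Passage to the limit

We return to the variable $t$. Let $\epsilon\to0$ along a sequence for which $T_\epsilon:=\epsilon^2\tau^*\to T_0\in[0,T]$. Put $U=\Pi h$ and $W^\epsilon=e^{t\mathcal A/\epsilon}U$ on $[0,T_\epsilon]$, and extend both by zero. The group $e^{t\mathcal A}$ is unitary on $H^s$.

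By (4.2), $\|G\|+\|p\|\le CRe^{-2\kappa t/\epsilon^2}$ and

$$\sup_te^{2\kappa t}\|q\|^2+\int e^{2\kappa t}\big(\epsilon^{-2}\|q^\perp\|_+^2+\|D_\epsilon q\|^2\big)dt\le R^2.\tag{4.4}$$

*Compactness.* The local conservation laws read

$$\partial_tW^\epsilon=-e^{t\mathcal A/\epsilon}\operatorname{div}_x\Pi\big(v\,[\epsilon^{-2}G+\epsilon^{-1}p^\perp+\epsilon^{-1}q^\perp]\big).$$

Fix a Fourier mode and integrate from $0$ to $t\in(0,T_0)$. In the term with $G$, return to the variable $\tau$. Since $e^{\epsilon\tau\mathcal A}\to1$, this term converges to the corresponding mode of $W_{in}-\Pi h_{in}$. The term with $p$ is $O(\epsilon)$. The term with $q$ is bounded in $C^{1/2}_t$, by (4.4), and vanishes at $t=0$.

Along a subsequence, every Fourier coefficient of $W^\epsilon$ therefore converges boundedly on $(0,T_0)$. The limit $W$ satisfies $W(0+)=W_{in}$.

By (4.4), the frequencies $|\xi|>N$ contribute at most $CR^2(N^{-2}+\epsilon^2)$ to $\int\|U\|^2dt$. The times $t>t_1$ contribute at most $CR^2e^{-2\kappa t_1}$. Hence

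$$W^\epsilon\to1_{t<T_0}W\quad\text{in }L^2(0,\infty;H^s),\qquad J(\tau^*)\to\int_0^{T_0}\|W\|^2dt.$$

By Fatou's lemma, $W\in L^\infty(0,T_0;H^s)\cap L^2(0,T_0;H^{s+1})$.

*The fluxes.* The third equation of (3.5) gives

$$L(q^\perp/\epsilon)-(v\cdot\nabla_xU)^\perp+Q(U,U)=\big(v\cdot\nabla_x(q-U)\big)^\perp-Q(q-U,q+U)+\epsilon\partial_tq^\perp-\epsilon^{-1}(Ap)^\perp.$$

We have $q-U=q^\perp-\Pi p$, so $\|q-U\|_+\to0$ in $L^2_t$. Also $\|p\|/\epsilon\to0$ in $L^1_t$. For any real $\zeta$,

$$e^{i\zeta t/\epsilon}\epsilon\partial_tq^\perp=\epsilon\partial_t\big(e^{i\zeta t/\epsilon}q^\perp\big)-i\zeta e^{i\zeta t/\epsilon}q^\perp\to0$$

in distributions. Thus the right side, multiplied by $e^{i\zeta t/\epsilon}$, tends to zero in distributions on $(0,T_0)$.

Each Fourier coefficient of the left side is bounded in $L^2_t(H_{1/4,-})$, so the convergence is weak in that space. By (3.3), $L^{-1}$ is bounded from $H_{1/4,-}$ to $H_{1/4,+}$ on $\ker\Pi$. Expanding $Q(Me^{\delta U/M},Me^{\delta U/M})=0$ to second order in $\delta$ gives $Q(U,U)=-\frac12L(U^2/M)$.

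On each mode, $e^{t\mathcal A/\epsilon}$ is a finite combination of factors $e^{i\zeta t/\epsilon}$. In the equation for $W^\epsilon$ we may therefore replace $q^\perp/\epsilon$ by

$$L^{-1}(v\cdot\nabla_xU)^\perp+\tfrac12(U^2/M)^\perp.$$

The classical computation of its moments [BGL] yields $\partial_tW^\epsilon-e^{t\mathcal A/\epsilon}\mathcal F(U)\to0$ in distributions, where

$$\mathcal F(\rho,u,\theta)=\Big(0,\ \mu\big(\Delta u+\tfrac13\nabla\operatorname{div}u\big)-\operatorname{div}\big(u\otimes u-\tfrac13|u|^2\mathrm{Id}\big),\ \chi\Delta\theta-\tfrac53\operatorname{div}(u\theta)\Big)$$

and $\chi=\chi(b)>0$.

By strong convergence we may replace $U$ here by $e^{-t\mathcal A/\epsilon}W$. Each Fourier coefficient is then an absolutely convergent sum of terms with phases $e^{i\zeta t/\epsilon}$. By the Riemann–Lebesgue lemma, only the resonant terms, with $\zeta=0$, survive.

*The resonant terms.* Put $\varpi=\rho+\theta$, $\vartheta=(3\theta-2\rho)/5$ and $c_0=\sqrt{5/3}$, so that $\theta=\vartheta+\frac25\varpi$. The acoustic system is

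$$\partial_tu=-\nabla\varpi,\qquad\partial_t\varpi=-c_0^2\operatorname{div}u,\qquad\partial_t\vartheta=0.$$

The field $W$ has mean zero. It is the sum of a stationary part $(w,\vartheta)$, with $w=\mathbb Pu$, and of plane waves $(u,\varpi)=\varphi_n(x\cdot n)\,(n,c_0)$. Here $n$ runs over the unit vectors parallel to elements of $\mathbb Z^3$. The profile $\varphi_n$ has its frequencies in $\mathbb Rn\cap\mathbb Z^3\setminus\{0\}$ and travels with speed $c_0$.

Any superposition of these waves satisfies

$$\operatorname{div}(u\otimes u)=\nabla\Big(\frac{|u|^2}2-\frac{\varpi^2}{2c_0^2}\Big)-\frac{\partial_t(\varpi u)}{c_0^2},\qquad\operatorname{div}(\varpi u)=-\partial_t\Big(\frac{|u|^2}2+\frac{\varpi^2}{2c_0^2}\Big).$$

Time derivatives have no resonant part, and $\mathbb P$ removes gradients. So two waves do not force $w$ or $\vartheta$. One wave and one stationary mode cannot force a stationary mode, and two stationary modes cannot force a wave.

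A resonance among three waves means $kn=k_1n_1+k_2n_2$ and $k=k_1+k_2$, with nonzero real $k,k_1,k_2$. Taking squared lengths gives $n_1=n_2=n$. The amplitude of the wave $n$ is extracted by $\frac12(u\cdot n+\varpi/c_0)$, and we obtain

$$\begin{aligned}\partial_tw+\mathbb P\operatorname{div}(w\otimes w)&=\mu\Delta w,\\ \partial_t\vartheta+\operatorname{div}(w\vartheta)&=\tfrac35\chi\Delta\vartheta,\\ \partial_t\varphi_n+\tfrac23\,n\cdot\nabla(\varphi_n^2)+\Lambda_n(w,\vartheta;\varphi)&=\big(\tfrac23\mu+\tfrac15\chi\big)\Delta\varphi_n.\end{aligned}\tag{4.5}$$

Here $\Lambda$ collects the resonant interactions of one stationary mode with one wave. Its Fourier coefficients are bounded by $C|\xi|\,\big(|(\hat w,\hat\vartheta)|*|\hat\varphi|\big)(\xi)$. Writing $\|\varphi\|_{H^j}^2=\sum_n\|\varphi_n\|_{H^j}^2$, we get

$$\|\Lambda\|_{H^{j-1}}\le C\|(w,\vartheta)\|_{H^s}\|\varphi\|_{H^j},\qquad j=0,s.$$

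All quadratic terms in (4.5) are bounded from $H^s\times H^s$ to $H^{s-1}$. Solutions in $L^\infty H^s\cap L^2H^{s+1}$ are therefore unique. In particular $w$ is the solution of (2.2).

### 4.3. Proof of Theorem 2.2

(i) Under (F), $\int_0^T\|w\|_{H^s}^2dt<\infty$. For $T=\infty$ this is the standard exponential decay of global mean-free solutions on the torus.

Since the frequencies of $\varphi_n$ lie on one line, $\|\hat\varphi_n\|_{\ell^1}\le C\|\varphi_n\|_{H^1}$, uniformly in $n$. Hence

$$\|\varphi_n^2\|_{H^s}\le C\|\varphi\|_{H^1}\|\varphi_n\|_{H^s}.$$

The Burgers term in (4.5) also conserves the $L^2$ norm. We obtain the three energy inequalities

$$\begin{aligned}\tfrac d{dt}\|\vartheta\|_{H^s}^2+c\|\vartheta\|_{H^{s+1}}^2&\le C\|w\|_{H^s}^2\|\vartheta\|_{H^s}^2,\\ \tfrac d{dt}\|\varphi\|_{L^2}^2+c\|\varphi\|_{H^1}^2&\le C\|(w,\vartheta)\|_{H^s}^2\|\varphi\|_{L^2}^2,\\ \tfrac d{dt}\|\varphi\|_{H^s}^2+c\|\varphi\|_{H^{s+1}}^2&\le C\big(\|(w,\vartheta)\|_{H^s}^2+\|\varphi\|_{H^1}^2\big)\|\varphi\|_{H^s}^2.\end{aligned}$$

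Applying Gronwall's lemma to them in this order gives $\int_0^{T_0}\|W\|^2dt\le J_0$. The constant $J_0$ depends on $d$ and $T$, but not on $J_*$ or $T_0$.

Choose $J_*=J_0+1$. If $T_\epsilon<T$ along some sequence $\epsilon\to0$, then (4.3) gives $J(\tau^*)=J_*$. This contradicts $\lim J(\tau^*)\le J_0$ along the subsequence of Section 4.2. Hence $T_\epsilon=T$ for all small $\epsilon$, and (4.2) holds on the whole interval.

Uniqueness of $W$ gives convergence of the whole family $W^\epsilon$. Finally, $h-U=p^\perp+q^\perp$ tends to zero in $L^2(0,T;H^s(H_a))$.

(ii) Choose $J_*$ larger than the assumed bound on $\int_0^T\|\epsilon^{-1}\Pi(f-M)\|^2dt$. By uniqueness, the given solutions coincide with ours on $[0,T_\epsilon]$. So (4.3) forces $T_\epsilon=T$. Section 4.2 then produces a solution of (2.2) in $L^\infty(0,T;H^s)$, and therefore $T<T_*(d)$. ∎

### 4.4. Proof of Theorem 2.1

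We first show that both cases have the following structure.

**(S)** Equation (1.1) takes the form (3.6) in spaces $\mathcal X,\mathcal Y$ for which (3.8) holds. Each $d_0\in\mathcal K$ has a solution $y_0\in\mathcal X$, and the problem (3.9) linearized at $y_0$ is uniquely solvable. The norms of $y_0$ and of the linearized solution operator are bounded independently of $\epsilon$.

In case (F), take $\mathcal X=\mathcal X(T/\epsilon^2)$. Then (S) follows, for $\epsilon\le\epsilon_0(d_0)$, from Section 4.3 and Lemma 3.4.

In case (K) we may decrease $a$ so that $a\le\min(1/8,a_0/2)$. If $T<\infty$, take $y=f-M$, $\mathcal X=\mathcal Z$, $\mathcal P=\partial_t+v\cdot\nabla_x$ and $\mathcal B=Q$, with sources in $L^2_t(\|\cdot\|_{a,-})$. Then (S) follows from (3.1) and Lemma 3.5. By Lemma 3.6, the solution is continuous in $d$.

It remains to treat (K) with $T=\infty$. By Proposition 3.2 and Lemma 3.6, there is $\delta>0$ such that (3.5), with $G=0$ and $\|h_{in}\|_a\le\delta$, has a global solution with $\|y\|_{\mathcal X}\le C\|h_{in}\|_a\le\eta/2$.

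For each $d_0\in\mathcal K$ there is a time at which $\|f-M\|_a\le\delta/2$. For inputs near $d_0$ this norm is at most $\delta$ at the same time, and it decays exponentially afterwards. By compactness there is a single $T_1$ such that $\|f(T_1)-M\|_a\le\delta$ for all $d\in\mathcal K$.

Take as unknown the pair formed by $g=f-M\in\mathcal Z$ on $[0,T_1]$ and by $(0,p,q)$ on $[T_1,\infty)$, joined by $p(T_1)=g(T_1)$ and $q(T_1)=0$. We require the sources on $[0,T_1]$ to satisfy $\int\Pi S\,dx=0$. The linearized problem is triangular, so Lemmas 3.5 and 3.4 give (S).

Now let $d$ be a complex input near $d_0$, and put $b'=b-b_0$. The difference $e=y-y_0$ must solve the problem linearized at $(b_0,y_0)$, with the initial data given by $d-d_0$ and with source

$$\big[\mathcal L_{b'}y_0+\mathcal B_{b'}(y_0,y_0)\big]+\big[\mathcal L_{b'}e+2\mathcal B_{b'}(y_0,e)\big]+\mathcal B_b(e,e).$$

By (S) and (3.8), Lemma 3.6 applies when $\|d-d_0\|<r(d_0)$, with $r(d_0)$ independent of $\epsilon$. It gives a holomorphic solution $y(d)$ that is bounded in $\mathcal X$ uniformly in $\epsilon$.

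Finitely many of the balls of radius $r(d_0)/2$ cover $\mathcal K$. We choose the radii and $\epsilon_0$ so small that, on all the balls, $\bar m\le\eta$ for the components $(p,q)$ and real solutions have positive density. Two local branches agree at the real points of an overlap, because their difference solves the homogeneous problem linearized at their mean. By the identity theorem they agree on the whole overlap. We conclude that

$$d\mapsto y(d)\in\mathcal X\ \text{ is holomorphic on the }r\text{-neighbourhood of }\mathcal K,\text{ and bounded there uniformly in }\epsilon.\tag{4.6}$$

The bounds (2.3) follow from the definition of $\mathcal X$ and from $\Pi G=0$. ∎

## 5. Spectral Accuracy of the gPC-SG Method

### 5.1. The method and the main result

Let $z\mapsto d(z)\in\mathcal K$ be the random input. Let $V\subset L^2(\pi)$ be a finite-dimensional space of bounded functions that contains the constants. Denote by $(\psi_k)$ a real orthonormal basis of $V$ and by $P$ the orthogonal projection onto $V$. The Galerkin solution $f^V=\sum_kf_k(t,x,v)\psi_k(z)$ satisfies

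$$\partial_tf^V+\frac1\epsilon v\cdot\nabla_xf^V=\frac1{\epsilon^2}PQ_{b(z)}(f^V,f^V),\qquad f^V(0)=Pf_{in}.\tag{5.1}$$

Put $N_V=\big\|(\sum_k\psi_k^2)^{1/2}\big\|_{L^\infty(\pi)}$. We consider two settings.

**(a) Finitely many variables.** Here $z\in[-1,1]^m$ and $d(z)$ is analytic on this cube. The space $V_K$ consists of the polynomials of degree at most $K$. The law $\pi$ is any probability measure for which $\log N_{V_K}=o(K)$. This includes the polynomial growth condition on the basis used in [LJ, DJL].

**(b) Infinitely many variables.** Here $z\in[-1,1]^{\mathbb N}$ has independent uniform coordinates, and $d(z)=d_0+\sum_{j\ge1}z_jd_j$ with $(\|d_j\|_{\mathcal D})\in\ell^\varsigma$ for some $0<\varsigma<2/3$.

**Theorem 5.1.** *Assume (K) or (F), and let $\epsilon$ be as in Theorem 2.1. In setting (a) put $\delta_K=e^{-cK}$. In setting (b) put $\delta_K=K^{-(1/\varsigma-1/2)}$.*

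*There are constants $c,C,K_0$, and in setting (b) spaces $V_K$ spanned by $K$ Legendre polynomials, all independent of $\epsilon$, with the following property. For $K\ge K_0$, the system (5.1) with $V=V_K$ has a unique strong solution on $[0,T]$, and for all $t\in[0,T]$,*

$$\begin{aligned}\|(f-f^{V})(t)\|_{L^2(\pi;H^s(H_a))}&\le C\delta_K\big(e^{-\kappa t/\epsilon^2}+\epsilon e^{-\kappa t}\big),\\ \epsilon^{-1}\|\Pi(f-f^{V})(t)\|_{L^2(\pi;H^s)}&\le C\delta_K\,e^{-\kappa t}.\end{aligned}$$

The second bound concerns the rescaled fields that converge to the fluid solution. The method thus resolves them uniformly in $\epsilon$, although the initial layer is larger than they are by a factor $1/\epsilon$.

### 5.2. Stability of the gPC solution

For $j=2,\infty$, define $\mathcal X^j$ and $\mathcal Y^j$ by replacing every spatial norm at fixed time with its $L^j(\pi)$ norm in $z$. For an expansion $y=\sum_ky_k\phi_k(z)$ we have

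$$\|y\|_{\mathcal X^\infty}\le\sum_k\|\phi_k\|_\infty\|y_k\|_{\mathcal X},\qquad\|y\|_{\mathcal X^2}^2\le\sum_k\|y_k\|_{\mathcal X}^2\ \text{ if the }\phi_k\text{ are orthonormal}.\tag{5.2}$$

If $e$ takes values in $V$, the Cauchy–Schwarz inequality gives $\|e\|_{\mathcal X^\infty}\le N_V\|e\|_{\mathcal X^2}$. The estimates behind (3.8) are pointwise in $z$ and in time, so

$$\|\mathcal Ly\|_{\mathcal Y^2}\le C\|y\|_{\mathcal X^2},\qquad\|\mathcal B(\bar y,y)\|_{\mathcal Y^2}\le C\|\bar y\|_{\mathcal X^\infty}\|y\|_{\mathcal X^2}.\tag{5.3}$$

**Proposition 5.2.** *Let $y(z)=y(d(z))$, and suppose that $\|y\|_{\mathcal X^\infty}\le R$. There are $c_1,C>0$, depending only on $\mathcal K$, $T$ and $R$, such that if*

$$\|y-Py\|_{\mathcal X^\infty}+N_V\|y-Py\|_{\mathcal X^2}\le c_1,\tag{5.4}$$

*then the projected system $\mathcal Py^V=P[\mathcal Ly^V+\mathcal B(y^V,y^V)]$, $y^V(0)=Py(0)$, has a solution with*

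$$\|y-y^V\|_{\mathcal X^2}\le C\|y-Py\|_{\mathcal X^2}.$$

*Proof.* We first show that the $V$-valued problem

$$\mathcal Pe=P[\mathcal Le+2\mathcal B(y,e)+S],\qquad e(0)=0,\tag{5.5}$$

is uniquely solvable, with $\|e\|_{\mathcal X^2}\le\Gamma\|S\|_{\mathcal Y^2}$ and $\Gamma$ independent of $V$ and $\epsilon$.

The projection $P$ disappears in every scalar product with a $V$-valued function. Integrating (3.1), (3.3) and (3.4) in $z$ therefore shows that $PL_{b(z)}$ satisfies them with the same constants. The operators $\Pi$, $A$, $\Phi$, $D_\epsilon$ and $v\cdot\nabla_x$ do not depend on $z$, and they commute with $P$. Hence the proof of Proposition 3.2 applies to $V$-valued functions, with every scalar product integrated against $\pi$. In the existence argument, $\beta$ becomes the positive definite matrix $P\beta(z)P$.

In Lemmas 3.3–3.5 we measure the background in $L^\infty(\pi)$ and the unknown in $L^2(\pi)$. The condition $\bar m\le\eta$ holds for every $z$, by Section 4.4. In case (K), so does a uniform lower bound on the density, by compactness of $\mathcal K$. The Gronwall coefficients have integrals bounded in terms of $R$. This proves the claim.

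Now put $\tilde y=Py-y$ and $e=y^V-Py$. Subtracting the projection of (3.6) from the equation for $y^V$ gives (5.5) with

$$S=\big[\mathcal L\tilde y+\mathcal B(2y+\tilde y,\tilde y)\big]+2\mathcal B(\tilde y,e)+\mathcal B(e,e).$$

By (5.3), the three terms have $\mathcal Y^2$ norms at most

$$C(1+R)\|\tilde y\|_{\mathcal X^2},\qquad C\|\tilde y\|_{\mathcal X^\infty}\|e\|_{\mathcal X^2},\qquad CN_V\|e\|_{\mathcal X^2}^2.$$

For small $c_1$, (5.4) lets us apply Lemma 3.6, which gives $\|e\|_{\mathcal X^2}\le C\|\tilde y\|_{\mathcal X^2}$. ∎

Recombining the components of $y^V$ as in Section 3.2 gives a solution of (5.1). Moreover $\|y-y^V\|_{\mathcal X^\infty}\le Cc_1$, so its density is positive when $c_1$ is small. Uniqueness follows from the $V$-valued form of Lemma 3.5.

### 5.3. Estimate of the gPC error

We prove Theorem 5.1 by checking that $\|y\|_{\mathcal X^\infty}\le C$, that $\|y-Py\|_{\mathcal X^2}\le C\delta_K$, and that (5.4) holds for large $K$.

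*Setting (a).* By (4.6), $y(z)$ is holomorphic and bounded on a product of Bernstein ellipses, uniformly in $\epsilon$. Its tensor Chebyshev coefficients thus satisfy $\|y_k\|_{\mathcal X}\le C\varrho^{-|k|}$ for some $\varrho>1$. By (5.2), $\|y\|_{\mathcal X^\infty}\le C$, and the truncation $y_K$ at degree $K$ satisfies $\|y-y_K\|_{\mathcal X^\infty}\le Ce^{-cK}$.

Since $y-Py=(1-P)(y-y_K)$,

$$\|y-Py\|_{\mathcal X^2}\le Ce^{-cK},\qquad\|y-Py\|_{\mathcal X^\infty}\le C(1+N_{V_K})e^{-cK}.$$

As $\log N_{V_K}=o(K)$, condition (5.4) holds for large $K$.

*Setting (b).* We use two known results.

- Let $y$ be a bounded holomorphic map from a neighbourhood of the range of $d(z)$ into a Banach space, and let $(\|d_j\|)\in\ell^\varsigma$ with $\varsigma<1$. Then the orthonormal Legendre expansion $\sum_ky_k\psi_k$ of $y(d(z))$ converges uniformly, and $\|\psi_k\|_\infty\|y_k\|$ has a majorant in $\ell^\varsigma$ that is nonincreasing in the multi-index $k$. See [CCS, Theorem 2.2] and [CD, Section 3].
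- If $V$ is spanned by $K$ Legendre polynomials whose indices form a downward closed set, then $N_V\le K$. See [CCMNT].

By (4.6) and Cauchy's inequalities, the family of solution maps indexed by $\epsilon$ is a bounded holomorphic map into the $\ell^\infty$ sum of the spaces $\mathcal X$. Applying the first result to this map gives a majorant independent of $\epsilon$.

Let $V_K$ correspond to the $K$ largest terms of this majorant, with ties broken so that the index set is downward closed. By (5.2) and Stechkin's inequality,

$$\|y\|_{\mathcal X^\infty}\le C,\qquad\|y-Py\|_{\mathcal X^\infty}\le CK^{1-1/\varsigma},\qquad\|y-Py\|_{\mathcal X^2}\le CK^{1/2-1/\varsigma}.$$

Since $N_{V_K}\le K$ and $\varsigma<2/3$, condition (5.4) holds for large $K$.

In both settings, Proposition 5.2 gives $\|y-y^V\|_{\mathcal X^2}\le C\delta_K$. The two error bounds follow from the definition of $\mathcal X$, because the layers $G$ and $G^V$ have no macroscopic part. ∎

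## 6. Conclusion

For cutoff hard potentials on the torus, closeness to equilibrium is not needed for exponential decay of sensitivities or for uniform spectral accuracy of the gPC-SG method. It can be replaced by regularity: of the relaxing Boltzmann solution at fixed Knudsen number, and of the Navier–Stokes flow (2.2) in the fluid limit. We do not claim that this regularity holds for all data. The constants $\epsilon_0$ and $K_0$ come from compactness arguments and are not explicit.

Two problems remain outside the present analysis. One is a random final equilibrium. The other is the limit $\epsilon\to0$ with order-one variations of density, velocity and temperature, where Galerkin systems can lose hyperbolicity [JS].

## Appendix A. The Homogeneous Layer

**Lemma A.1.** *There is $a\in(0,\min(1/8,a_0/2)]$ such that, for every $d\in\mathcal K$, equation (2.1) has a global solution with $\Pi G=0$ and*

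$$\|G(\tau)\|_{H^{s+1}(H_{2a})}\le Ce^{-4\kappa\tau}.$$

*Here $\kappa$ is the constant of Proposition 3.2 for this $a$, and $C$ is uniform on $\mathcal K$.*

*Proof.* First fix $d$ and $x$. The datum $M+G_{in}(x,\cdot)$ is nonnegative and bounded, has a Gaussian moment, and has the mass, momentum and energy of $M$. For $0<\gamma\le1$ and $b_-\le b\le b_+$, the energy-conserving solution $F=M+G$ of the homogeneous Boltzmann equation has the following properties:

- $\sup_\tau\|F\|_{L^4}<\infty$ [MV, Theorem 4.1];
- $\sup_\tau\int Fe^{a_1|v|^2}dv<\infty$ for some $a_1>0$ [ACGM, Theorem 2];
- $F\to M$ in $L^1$ [Mo2, Theorem 1.2].

By Hölder's inequality,

$$|G|_{a'}^2\le\Big(\int|G|\Big)^{1/3}\Big(\int|G|e^{6a'|v|^2}\Big)^{1/3}\Big(\int|G|^4\Big)^{1/3}.$$

So $G(\tau)$ is bounded and tends to zero in $H_{a'}$ for every small $a'>0$. Restart the equation at a time when $G$ is small. The first step of Proposition 3.2, which is pointwise in $x$, together with (3.2), then gives exponential decay in $H_{a'}$.

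On functions of zero mass, the operator $2Q(G,\cdot)$ has norm at most $C|G|_{a'}$, which is square integrable in time. The proof of Lemma 3.4 therefore shows that the linearization of (2.1) at $G$ is boundedly solvable. By Lemma 3.6, applied as in Section 4.4, all nearby pairs $(b,G_{in})\in L^\infty\times(H_{a'}\cap\ker\Pi)$ have global solutions with a common exponential bound.

The pairs $(b,G_{in}(x,\cdot))$, with $d\in\mathcal K$ and $x\in\mathbb T^3$, form a compact subset of $L^\infty\times H_{a_0}$. Finitely many of these neighbourhoods cover it. Taking $2a$ to be the smallest of the corresponding exponents $a'$, we obtain

$$\int_0^\infty\sup_x|G(\tau,x)|_{2a}^2\,d\tau\le C.$$

Finally, by (3.2), equation (2.1) is locally well posed in $H^{s+1}(H_{2a})\cap\ker\Pi$. The Gagliardo–Nirenberg–Moser inequality gives

$$\|Q(G,G)\|_{H^{s+1}(H_{2a})}\le C\sup_x|G|_{2a}\,\|G\|_{H^{s+1}(H_{2a})}.$$

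The first step of Proposition 3.2 and Gronwall's lemma now give global existence in this space and the stated bound. ∎
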